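\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\BM}{\mathrm{BM}}

\title{A finiteness theorem for Hamiltonian K-area}
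\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a Hamiltonian fibration with monotone fiber has small curvature in Hofer's norm, then its Reznikov classes are pulled back from the fundamental group of the base, the threshold being independent of the fiber.
Thus every rationally inessential manifold has finite Hamiltonian K-area for such fibers, which is a nonlinear counterpart of theorems of Gromov and Hanke on vector bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{K-area} of a closed oriented Riemannian manifold $B$ measures how flat a homologically nontrivial vector bundle on $B$ can be.
Gromov \cite{Gromov} defined it as the supremum of $\|R\|^{-1}$, where $R$ is the curvature of a Hermitian bundle with a nonzero Chern number and $\|\cdot\|$ is the operator norm.
The rank is not bounded in this definition, and finiteness of the supremum is a strong condition on $B$.
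The basic results are the following.
\begin{itemize}
\item The K-area is finite if $B$ is simply connected, and infinite if $B$ is a torus of even dimension \cite{Gromov}.
\item It is finite if $B$ is spin and has positive scalar curvature \cite{Gromov}.
\item It is finite if $B$ is \emph{rationally inessential}, that is, if $[B]$ maps to zero in the rational homology of the group $\pi_1(B)$ \cite{Hanke}.
\end{itemize}

The unitary group acts on projective space by Hamiltonian diffeomorphisms, and the operator norm becomes the uniform norm of the Hamiltonian function, which defines Hofer's metric.
Following Polterovich \cite{Polterovich}, one may therefore replace vector bundles by Hamiltonian fibrations and ask whether the finiteness theorems survive.
The linear arguments do not carry over.
For a Hermitian bundle of small curvature, the holonomy around a loop bounding a disc of controlled area is close to the identity.
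A Hamiltonian diffeomorphism of small Hofer norm, on the other hand, can move points by a large distance.

In this paper we answer the question for monotone fibers over an arbitrary rationally inessential base (Theorem \ref{thm:main}).
Earlier results use holomorphic curves in the base, or families of spheres sweeping it out.
Polterovich \cite{Polterovich} treated fibrations over $S^2$, and Entov \cite{Entov} fibrations over surfaces with boundary.
Savelyev obtained bounds on the Hofer length of families of loops \cite{Savelyev:quantum} and extended the theorems of Gromov and Polterovich on the K-area of $\C\PP^m$ \cite{Savelyev:Karea}.
We know of no earlier bound for a general simply connected base.

We first state the simply connected case.
Call a closed connected symplectic manifold $(F,\sigma)$ \emph{monotone} if
\begin{equation}\label{eqn:monotone}
\sigma(\pi_2(F))\subset\Z \qquad\text{and}\qquad c_1(F)=\tau[\sigma] \text{ on } \pi_2(F) \text{ for some } \tau\in\R .
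\end{equation}
The first condition fixes the scale of $\sigma$, and $\tau$ may have any sign or be zero.
Examples are Fano manifolds with an anticanonical K\"ahler form, polarized Calabi--Yau manifolds, canonically polarized manifolds, and all integral symplectic manifolds with $b_2=1$.
A Hamiltonian fibration $\pi\colon P\to B$ carries the coupling class $\xi$ and the vertical first Chern class $\zeta$, and hence has characteristic classes
\[
\mu_{k,l}(P)=\pi_*(\xi^k\zeta^l)\in H^*(B;\R).
\]
The classes $\mu_{k,0}$ are those of Reznikov \cite{Reznikov}.

\begin{theorem}[Simply connected case of Theorem \ref{thm:main}]\label{thm:intro}
Let $B$ be a closed simply connected Riemannian manifold.
There is a constant $\varepsilon>0$, depending only on $B$, with the following property.
If a Hamiltonian fibration $P\to B$ with monotone fiber, of any dimension, has a Hamiltonian connection whose curvature satisfies $\|R\|<\varepsilon$, then every class $\mu_{k,l}(P)$ of positive degree vanishes.
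\end{theorem}

For a general base, the conclusion is that the classes $\mu_{k,l}(P)$ come from the cohomology of $\pi_1(B)$, as they would if the connection were flat.
Define the \emph{Hamiltonian K-area} of a closed oriented $B$ to be the supremum of $\|R\|^{-1}$ over Hamiltonian connections on fibrations with monotone fiber for which some polynomial in the $\mu_{k,l}$ is nonzero on $[B]$.

\begin{corollary}\label{cor:Karea}
Every rationally inessential closed oriented Riemannian manifold has finite Hamiltonian K-area.
\end{corollary}

According to the recent preprint \cite{OpenAI}, every closed oriented manifold of positive scalar curvature is rationally inessential.
Granting this, the corollary applies to all such manifolds, spin or not.

\begin{remark}
The first condition in \eqref{eqn:monotone} cannot be dropped, since rescaling the symplectic form rescales the curvature.
We do not know whether the second condition can be dropped; Remark \ref{rmk:monotone} explains how it is used.
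Our constant $\varepsilon$ is not sharp, and we make no claim about classes built from higher vertical Chern classes.
\end{remark}

The proof has three steps.
The first is topological.
By a theorem of Goodwillie \cite{Goodwillie}, a cycle in $B$ that dies in the rational homology of $\pi_1(B)$ becomes a boundary when it is regarded as a family of constant unparametrized loops.
This use of Goodwillie's theorem is taken from work of Frauenfelder and Pajitnov \cite{FP} on the Hofer--Zehnder capacity.
We obtain a family of contractible loops over a manifold $N$ with boundary, and we want to show that the restriction of $P$ to $\partial N$ bounds in a way compatible with $\xi$ and $\zeta$.

The loops can be filled by discs only locally on $N$, and two fillings of the same loop form a sphere.
In the second step we show that, for small curvature, the holomorphic sections of area zero over this sphere give a correspondence of degree $\pm1$ between the fibers of $P$ at the centers of the two discs (Lemma \ref{lem:sphere}).
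This is a low energy form of the invertibility of the Seidel element \cite{Seidel}.

In the third step we assemble these correspondences into a relative cycle over $N$.
Where several fillings are available, we use sections over a chain of spheres.
Removing a filling from the middle of the chain smooths a node, and removing one from an end forgets a sphere.
The first operation is a cobordism, and the second has degree $\pm1$, so all interior boundaries cancel.
The whole construction stays below the energy of a holomorphic sphere in $F$, and no virtual techniques are needed.

The paper is arranged as follows.
Section \ref{sec:prelim} recalls Hamiltonian fibrations and Goodwillie's theorem, and Section \ref{sec:chains} introduces families of chains.
In Section \ref{sec:main} we deduce the main theorem from Lemma \ref{lem:boundary}.
Section \ref{sec:sections} contains the facts about holomorphic sections, and Section \ref{sec:proof} uses them to prove that lemma.

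\section{Hamiltonian fibrations and free loop spaces}\label{sec:prelim}
We fix conventions and extract from Goodwillie's theorem the statement that we need.

\subsection{Hamiltonian fibrations}
Let $(F,\sigma)$ be a closed connected symplectic manifold of dimension $2n$.
By a \emph{Hamiltonian fibration} we mean a smooth fiber bundle $\pi\colon P\to B$ together with a closed $2$-form $\Omega$ on $P$ that makes each fiber symplectomorphic to $(F,\sigma)$.
It is \emph{normalized} if $\pi_*[\Omega]^{n+1}=0$ in $H^2(B;\R)$.
A connection on a bundle with structure group $\Ham(F,\sigma)$ determines a normalized Hamiltonian fibration through its coupling form \cite{GLS}.

The $\Omega$-orthogonal complement of the vertical tangent bundle $T^vP$ is a connection.
Write $v^\sharp$ for the horizontal lift of $v\in T_bB$.
The \emph{curvature} is
\[
R(v,w)=\Omega(v^\sharp,w^\sharp)\in C^\infty(P_b).
\]
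If $B$ is Riemannian, $\|R\|$ denotes the supremum of $\max_{P_b}|R(v,w)|$ over all $b$ and all orthonormal pairs $v,w\in T_bB$.
For a coupling form, $R(v,w)$ has mean zero, so using its oscillation instead changes $\|R\|$ by a factor of at most $2$.

For a normalized fibration we set $\xi=[\Omega]$, $\zeta=c_1(T^vP)$ and $\mu_{k,l}(P)=\pi_*(\xi^k\zeta^l)$.
See \cite{Reznikov,KM} for these classes.

\subsection{Sections over a sphere}\label{subsec:sphere}
A section $u$ of a Hamiltonian fibration $(E,\Omega)\to S^2$ has an \emph{area} and a \emph{Chern number}
\[
A(u)=\int_{S^2}u^*\Omega,\qquad c(u)=\int_{S^2}u^*c_1(T^vE).
\]
By the homotopy sequence of the fibration, the homology classes of two sections differ by the image of an element of $\pi_2(F)$.
So if $F$ is monotone, any two areas differ by an integer, and the area of a section determines its Chern number.

\subsection{Goodwillie's theorem}
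For a space $W$ with a circle action, let $\HP_*(W)$ be the periodic cyclic homology of its rational chains.
This is the homology of $C_*(W;\Q)(\!(z)\!)$ with differential $\partial+z\Delta$, where $\Delta$ is the rotation operator.
There is a natural map $\HP_*(W)\to H^{S^1}_*(W;\Q)$.
Let $LX$ denote the free loop space of $X$.

\begin{theorem}[{\cite[Section V.3]{Goodwillie}}]\label{thm:Goodwillie}
If a map $X\to X'$ of connected CW complexes is bijective on $\pi_1$ and surjective on $\pi_2$, then $\HP_*(LX)\to\HP_*(LX')$ is an isomorphism.
\end{theorem}

Let $B$ be a closed connected manifold, and let $\theta\colon B\to K=K(\pi_1(B),1)$ classify its universal cover.

\begin{lemma}[cf.\ \cite{FP}]\label{lem:loops}
Let $x\in H_d(B;\Q)$ satisfy $\theta_*x=0$.
Then there are a compact oriented manifold $N$ of dimension $d+1$, a principal circle bundle $Y\to N$, and a smooth map $\gamma\colon Y\to B$ such that:
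\begin{itemize}
\item[$(1)$] the restriction of $\gamma$ to each fiber $Y_\nu$ is a contractible loop;
\item[$(2)$] over a collar $U_1$ of $\partial N$, the map $\gamma$ factors through a map $f_1\colon U_1\to B$;
\item[$(3)$] $(f_1)_*[\partial N]$ is a positive multiple of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusion of constant loops gives natural maps
\[
H_d(B;\Q)\to\HP_d(LB)\to H_d^{S^1}(LB;\Q).
\]
The image of $x$ in $\HP_d(LK)$ is zero, since it factors through $\theta_*x$.
By Theorem \ref{thm:Goodwillie}, its image in $\HP_d(LB)$ is zero.
So $x$ maps to zero in $H_d(L_0B\times_{S^1}ES^1;\Q)$, where $L_0B$ is the component of contractible loops.

Rational framed bordism is rational homology.
Hence a multiple of $x$ is represented by a closed stably framed manifold that bounds a manifold $N$ mapping to $L_0B\times_{S^1}ES^1$.
Such a map gives a circle bundle $Y\to N$ and a map $Y\to B$ that is contractible on the fibers and constant on the fibers over $\partial N$.
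It remains to attach a collar and approximate by a smooth map.
\end{proof}

\section{Families of chains}\label{sec:chains}
This section describes the domains on which we will consider holomorphic sections.

\subsection{Definition}
A \emph{family of chains} consists of a compact oriented manifold $N$, a principal circle bundle $Y\to N$, a Hamiltonian fibration $(E,\Omega)$ over $Y\times[1,r]$, and smooth functions $t_1,\dots,t_r\colon N\to\R$, subject to two conditions.
\begin{itemize}
\item[$\mathbf{(F1)}$]
Put $V_i=\{t_i>-2\}$.
Over $Y|_{V_i}\times\{|s-i|<1/8\}$, the fibration $(E,\Omega)$ is identified with the pullback of a Hamiltonian fibration $E_i\to V_i$.
\item[$\mathbf{(F2)}$]
The sets $\{t_i=0\}$ are regular level sets, are disjoint from $\partial N$, and are in general position.
\end{itemize}

\begin{notation}\label{notation:chains}
Fix a continuous nondecreasing function $\ell\colon\R\to[0,\infty]$ that is zero on $(-\infty,-1]$, finite and smooth on $(-\infty,0)$, and infinite on $[0,\infty)$.
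\begin{enumerate}
\item
For $p<q$ and $\nu\in V_p\cap V_q$, we build a curve $C_{pq}(\nu)$ from the flat cylinder $Y_\nu\times[p,q]$.
At each integer $i$ with $p<i<q$, insert a cylinder of length $\ell(t_i(\nu))$.
At each end, attach a half-infinite cylinder and compactify it by a point.
A cylinder of length $\infty$ means two half-infinite cylinders compactified by a common point.
Thus $C_{pq}(\nu)$ is a chain of Riemann spheres, with a node for each $i\in(p,q)$ such that $t_i(\nu)\geq0$.
\item
By $\mathbf{(F1)}$, $E$ induces a Hamiltonian fibration on $C_{pq}(\nu)$, which is a product along the added cylinders.
Its fiber at the end point or node with index $i$ is $(E_i)_\nu$.
The area and Chern number of a section are the sums over the components.
\item
The \emph{size} of the family is
\[
\kappa=\max_{\nu\in N}\int_{Y_\nu\times[1,r]}\ \max_{\text{fiber}}|R| .
\]
The added cylinders carry no curvature, so $\kappa$ also bounds the corresponding integral over each $C_{pq}(\nu)$.
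\item
A \emph{stratum} is a subset of the interior of $N$ on which the sign $+$, $0$ or $-$ of each $t_i$ is prescribed.
Strata of codimension one are called \emph{walls}.
\end{enumerate}
\end{notation}

\subsection{The chains of a family of loops}\label{subsec:construction}
Let $B$ be Riemannian, and let $(N,Y,\gamma)$ be as in Lemma \ref{lem:loops}.
Choose open balls $U_2,\dots,U_r$ in the interior of $N$ which, together with the collar $U_1$, cover $N$.
Since the loops are contractible, there are smooth maps
\[
D_i\colon Y|_{U_i}\times[0,1]\to B,\qquad f_i\colon U_i\to B
\]
with $D_i(y,0)=\gamma(y)$ and $D_i(y,1)=f_i(\nu)$ for $y\in Y_\nu$.
For $i=1$ we take the constant homotopy.

Choose functions $\chi_i\colon N\to[0,1]$ with compact support in $U_i$ such that the interiors of the sets $\{\chi_i=1\}$ cover $N$.
Then choose $t_1,\dots,t_r$ satisfying $\mathbf{(F2)}$ such that $\chi_i=1$ on $V_i$ and
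\begin{equation}\label{eqn:cover}
N=\bigcup_{i=1}^r\{t_i>0\}.
\end{equation}
Near $\partial N$ we have $t_1>0$ and $t_i<0$ for $i>1$.

Let $b\colon\R\to[0,1]$ be a smooth function supported in $(-1/4,1/4)$ and equal to $1$ on $[-1/8,1/8]$.
Define $\Gamma\colon Y\times[1,r]\to B$ by
\[
\Gamma(y,s)=
\begin{cases}
D_i\bigl(y,\chi_i(\nu)\,b(s-i)\bigr) & \text{if $\nu\in U_i$ and $|s-i|\leq1/4$},\\
\gamma(y) & \text{otherwise},
\end{cases}
\qquad (y\in Y_\nu).
\]
As $s$ passes $i$, the loop moves into the $i$-th disc and comes back.
It reaches the center $f_i(\nu)$ when $\nu\in V_i$.
This deformation, followed by stretching the neck, is modeled on the homotopy used in \cite{PSS}.

Let $\Lambda>0$ be an upper bound for the areas of the maps $\Gamma|_{Y_\nu\times[1,r]}$.
For any Hamiltonian fibration $P\to B$, the pullback $E=\Gamma^*P$ is a family of chains with $E_i=f_i^*P$, and its size satisfies
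\begin{equation}\label{eqn:size}
\kappa\leq\Lambda\|R\|.
\end{equation}
Moreover, $\Gamma$ induces maps $C_{pq}(\nu)\to B$, along which $P$ pulls back to the fibration of Notation \ref{notation:chains}~(2).
Note that $\Lambda$ was chosen without reference to $P$.

\section{Finiteness theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $B$ be a closed connected Riemannian manifold, and let $\theta\colon B\to K(\pi_1(B),1)$ classify its universal cover.
There is $\varepsilon>0$, depending only on $B$, such that every normalized Hamiltonian fibration $P\to B$ with monotone fiber and $\|R\|<\varepsilon$ satisfies
\[
\mu_{k,l}(P)\in\theta^*H^*(K(\pi_1(B),1);\R)\qquad\text{for all }k,l\geq0.
\]
\end{theorem}

\begin{proof}
A real cohomology class lies in the image of $\theta^*$ exactly when it vanishes on the kernel of $\theta_*$.
Choose a homogeneous basis $x_1,\dots,x_m$ of this kernel in $H_*(B;\Q)$.
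For each $x_j$, apply Lemma \ref{lem:loops} and the construction of Section \ref{subsec:construction}, and let $\Lambda_j$ be the resulting constant.
We use the following lemma, whose proof occupies Section \ref{sec:proof}.

\begin{lemma}\label{lem:boundary}
In the situation of Section \ref{subsec:construction}, let $P\to B$ be a normalized Hamiltonian fibration with monotone fiber such that $\Lambda\|R\|<1/2$.
Then $\langle\mu_{k,l}(P),(f_1)_*[\partial N]\rangle=0$ for all $k,l\geq0$.
\end{lemma}

Take $\varepsilon>0$ with $\varepsilon\Lambda_j\leq1/2$ for all $j$.
If $\|R\|<\varepsilon$, the lemma and Lemma \ref{lem:loops}~(3) show that $\mu_{k,l}(P)$ vanishes on every $x_j$.
\end{proof}

Theorem \ref{thm:intro} is the case $\pi_1(B)=1$.
For Corollary \ref{cor:Karea}, observe that the image of $\theta^*$ is a subring, and that it vanishes on $[B]$ if $B$ is rationally inessential.
The Hamiltonian K-area is then at most $1/\varepsilon$.

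\begin{example}\label{ex:projective}
Let $V\to B$ be a Hermitian bundle of rank $n+1$ with a unitary connection.
Then $\PP(V)$ is a normalized Hamiltonian fibration with fiber $\C\PP^n$, in which a line has area $1$.
Here $2\pi\|R\|$ is the operator norm of the trace-free part of the curvature of $V$, and $\mu_{n+j,0}$ is, up to sign, the $j$-th Segre class of $V\otimes(\det V)^{-1/(n+1)}$.
So Theorem \ref{thm:main} gives the projective form of the finiteness results of \cite{Gromov,Hanke}.
It also shows that the same threshold works for all Hamiltonian connections on $\PP(V)$, linear or not.
\end{example}

\begin{example}\label{ex:torus}
The classes need not vanish when $\pi_1(B)$ is infinite.
Let $B$ be a flat $4$-torus, let $L$ be a Hermitian line bundle with connection and $c_1(L)^2\neq0$, and let $V_m$ be the direct image of $L\oplus L^{-1}$ under multiplication by $m$.
The curvature of $V_m$ is $O(m^{-2})$, while $c_1(V_m)=0$ and $\operatorname{ch}_2(V_m)\neq0$.
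By Example \ref{ex:projective}, the Hamiltonian K-area of $B$ is infinite.
\end{example}

\section{Holomorphic sections of small energy}\label{sec:sections}
In this section the fiber $F$ is monotone.

\subsection{Moduli spaces}
Consider a family of chains.
Choose a fiberwise compatible almost complex structure $J$ on $E$ that is pulled back from $E_i$ on each of the regions in $\mathbf{(F1)}$.
Together with the connection, it defines an almost complex structure on the total space over each component of $C_{pq}(\nu)$.
Let $\cM_{pq}(A)$ be the space of pairs $(\nu,u)$, where $\nu\in V_p\cap V_q$ and $u$ is a holomorphic section of area $A$ over $C_{pq}(\nu)$, continuous at the nodes.
It carries the topology of Gromov convergence, and has evaluation maps $\ev_p$ and $\ev_q$ to $E_p$ and $E_q$.

A \emph{perturbation} replaces $\Omega$ by $\Omega+dH$, where $H$ is a $1$-form on $E$ that vanishes on vertical vectors and is supported where the distance from $s$ to $\Z$ exceeds $1/4$.
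It preserves $\mathbf{(F1)}$, the symplectic forms on the fibers, and the cohomology class of $\Omega$ over each sphere.
The size depends continuously on $H$.

The next proposition collects the standard transversality, compactness and gluing theorems for holomorphic sections, in the form in which we use them.
Our reference is \cite[Chapters 8, 10 and Section 11.4]{MS}.

\begin{proposition}\label{prop:moduli}
After an arbitrarily small perturbation, the following statements hold for all $p<q$ and all $A$.
\begin{itemize}
\item[$(1)$]
Over each stratum $N'$, the space $\cM_{pq}(A)$ is cut out transversally, including the matching conditions at the nodes.
It is a smooth manifold of dimension $\dim N'+2n+2c(u)$, and an orientation of $N'$ orients it.
\item[$(2)$]
If $A+\kappa<1$, then $\cM_{pq}(A)\to V_p\cap V_q$ is proper.
\item[$(3)$]
Over the union of the open strata and the walls, $\cM_{pq}(A)$ is a topological manifold, and the orientations induced by that of $N$ over the open strata extend across the walls.
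\end{itemize}
\end{proposition}

\begin{proof}
(1) Each component of $C_{pq}(\nu)$ contains an open set over which $H$ can be varied freely, and these sets are disjoint for different components.
So the universal moduli space of each component is regular, and its evaluation at the two end points is a submersion \cite[Sections 8.3 and 8.5]{MS}.
The Sard--Smale theorem applies to the countably many strata and homology classes.
The orientation is the product of that of $N'$ and the canonical orientation of the index of a real Cauchy--Riemann operator on a closed curve.

(2) For a holomorphic section, $u^*\Omega$ is the sum of the vertical energy density and the curvature evaluated along $u$.
Hence, on any union $C$ of components,
\begin{equation}\label{eqn:energy}
A(u|_C)\geq-\int_C\ \max_{\text{fiber}}|R|\geq-\kappa .
\end{equation}
The same identity bounds the vertical energy by $A+\kappa$.
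By Gromov compactness, a sequence over a compact subset of $V_p\cap V_q$ has a subsequence converging to a holomorphic section together with spheres in fibers, of total area $A$.
A nonconstant holomorphic sphere in a fiber has area at least $1$.
If one occurred, \eqref{eqn:energy} would give $A\geq1-\kappa$.

(3) Consider a point over a wall $\{t_i=0\}$.
Unless $p<i<q$, no neck degenerates there, and the assertion follows from (1).
If $p<i<q$, treat the value of $t_i$ and the length of the $i$-th neck as independent parameters.
By (1), the nodal problem is regular at our point with $t_i$ held fixed.
Apply the gluing theorem \cite[Theorem 10.1.2]{MS}, with the directions along the wall adjoined to the domain of the linearized operator.
It identifies the nearby solutions with
\[
O\times(-\delta,\delta)\times(\ell_0,\infty],
\]
where $O$ is a neighborhood of the point in the moduli space over the wall and the other two coordinates are the two parameters.
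For fixed values of the parameters, it preserves the canonical orientations.
Restricting to the graph of $\ell$ gives an oriented chart $O\times(-\delta',\delta')$ of $\cM_{pq}(A)$.
\end{proof}

As usual, the perturbation may be taken to vanish over a closed subset of $N$ where the compact moduli space in question is already regular.
We will also use repeatedly that the degree of a proper map between oriented manifolds of the same dimension is preserved by transverse base change.

\subsection{Sections over a sphere of small curvature}
The following lemma is proved by Seidel's argument for invertibility \cite{Seidel}, carried out below the bubbling threshold.
Compare \cite{McDuff} for conditions under which the distinguished sections have vanishing area and Chern number.

\begin{lemma}\label{lem:sphere}
Let $E\to S$ be the fibration over a component of a chain.
Assume that $\int_S\max|R|<1/2$ and $\int_E\Omega^{n+1}=0$.
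\begin{itemize}
\item[$(1)$]
Every section of $E$ has integral area, and the sections of area zero have Chern number zero.
\item[$(2)$]
If the space of holomorphic sections of area zero is regular, then it is a closed oriented $2n$-manifold, and its evaluation maps to the fibers of $E$ all have the same degree, which is $\pm1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $S$ as the completion of $S^1\times[1,2]$, with $E$ and $J$ products within distance $1/8$ of the two ends.
The length of this cylinder plays no role, as it can be varied without changing the size.

Let $\varphi\colon[1,3]\to[0,1]$ be smooth, monotone on $[1,2]$ and on $[2,3]$, equal to $0$ within distance $1/8$ of $1$ and $3$, and equal to $1$ within distance $1/8$ of $2$.
Put $N=[-4,1]$, and let $\chi\colon N\to[0,1]$ vanish near $-4$ and equal $1$ on $[-3,1]$.
Pull back $E$ and $J$ by
\[
N\times S^1\times[1,3]\to S^1\times[1,2],\qquad(\nu,y,s)\mapsto\bigl(y,1+\chi(\nu)\varphi(s)\bigr),
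\]
and set $t_1=t_3=1$ and $t_2(\nu)=\nu$.
This is a family of chains in which each of the halves $s\leq2$ and $s\geq2$ has curvature integral less than $1/2$.

Near $\nu=-4$ the fibration is a product.
There the holomorphic sections of area zero are the constant sections, which are regular.
Perturb away from this end, keeping the bound on both halves.
By Proposition \ref{prop:moduli}, $\cM_{13}(0)$ is an oriented manifold, proper over $N$.
So $\ev_1$ and $\ev_3$ have degree $1$.

For generic $\nu>0$, the chain has two components $S'$ and $S''$, and the fiber of $\cM_{13}(0)$ is a union of transverse fiber products
\[
\cM'(A)\times_F\cM''(-A)
\]
of the moduli spaces of $S'$ and $S''$.
Applying \eqref{eqn:energy} to both factors gives $|A|<1/2$.
By Section \ref{subsec:sphere}, only one value of $A$ occurs, and it determines the Chern numbers of the two factors.
They have the form $c$ and $-c$, because the glued fibration deforms to the product, whose sections of area zero have Chern number zero.
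Since $\ev_1$ and $\ev_3$ are surjective, Sard's theorem gives $2n+2c\geq2n$ and $2n-2c\geq2n$.
Hence $c=0$.

Both factors are closed by Proposition \ref{prop:moduli}~(2).
The degree of evaluation of $\cM'(A)$ at a point of $S'$ equals the degree of the map from $\cM'(A)\times S'$ to the total space, so it does not depend on the point.
Call it $d'$, and define $d''$ in the same way.
Then $d'd''=\deg\ev_1=1$, so $d'=\pm1$.

Interpolate linearly between the monotone map $s\mapsto1+\varphi(s)$ and the identity of $[1,2]$.
This joins the fibration over $S'$ to $E\to S$ through fibrations of size less than $1/2$.
By Proposition \ref{prop:moduli} over an interval, every regular moduli space $\cM$ of sections of area $A$ for $E$, or for a small perturbation of $E$, has evaluation degree $d'$.

It remains to see that $A=0$.
The map $\cM\times S\to E$ has degree $d'$.
Since $H^1(S)=0$, it pulls $[\Omega]$ back to $\ev^*[\sigma]+Ah$, where $h$ is the positive generator of $H^2(S;\Z)$.
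Therefore
\[
0=d'\int_E\Omega^{n+1}=(n+1)\,A\,d'\int_F\sigma^n .
\]
This proves (2), and (1) follows from Section \ref{subsec:sphere}.
\end{proof}

\section{Proof of Lemma \ref{lem:boundary}}\label{sec:proof}
We keep the notation of Section \ref{subsec:construction}.
By \eqref{eqn:size}, the family $E=\Gamma^*P$ has size $\kappa<1/2$.
Fix $J$ and a perturbation as in Proposition \ref{prop:moduli} that preserves this inequality.
Since $P$ is normalized, Lemma \ref{lem:sphere} applies to every component of every chain.

\subsection{Reduction to components of area zero}\label{subsec:components}
Write $\cM_{pq}=\cM_{pq}(0)$ for $p<q$, and put $\cM_{pp}=E_p$.
Let $(\nu,u)\in\cM_{pq}$.
On each component, the area of $u$ is an integer by Lemma \ref{lem:sphere}~(1), and it exceeds $-1/2$ by \eqref{eqn:energy}.
These areas add up to zero.
We conclude that
\begin{equation}\label{eqn:zero}
A(u|_S)=0\quad\text{and}\quad c(u|_S)=0\qquad\text{for every component $S$ of $C_{pq}(\nu)$.}
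\end{equation}
In particular, $\cM_{pq}$ has relative dimension $2n$ over each stratum, and
\begin{equation}\label{eqn:product}
\cM_{pq}=\cM_{pi}\times_{E_i}\cM_{iq}\qquad\text{over }\{t_i\geq0\},\quad p\leq i\leq q .
\end{equation}

Over the open strata and walls, let $d_{pq}$ be the degree of the proper map $\ev_p\colon\cM_{pq}\to E_p$.
By Proposition \ref{prop:moduli}~(3), it is a locally constant function of $\nu$, also across the walls.
It can be computed over a generic $\nu$, where all moduli spaces are regular.
Lemma \ref{lem:sphere}~(2) and \eqref{eqn:product} then show that $d_{pq}$ is also the degree of $\ev_q$, and that
\begin{equation}\label{eqn:degrees}
d_{pq}=\pm1,\qquad d_{pq}=d_{pi}\,d_{iq}\quad\text{where }t_i>0 .
\end{equation}

\subsection{The space $\cZ$}
For $\nu\in N$, let $p(\nu)$ and $q(\nu)$ be the smallest and the largest index $i$ with $t_i(\nu)>0$.
They exist by \eqref{eqn:cover}.
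As a set, define
\[
\cZ=\{(\nu,u)\ :\ \nu\in N,\ (\nu,u)\in\cM_{p(\nu)q(\nu)}\}.
\]
To give it a topology, consider for $p\leq q$ the compact set
\[
N_{pq}=\{t_p\geq0,\ t_q\geq0,\ \text{and } t_i\leq0\text{ for all }i\notin[p,q]\}.
\]
The disjoint union $\widetilde{\cZ}=\coprod_{p\leq q}\cM_{pq}|_{N_{pq}}$ is compact and metrizable.
If $\nu\in N_{pq}$, then $p\leq p(\nu)\leq q(\nu)\leq q$.
By \eqref{eqn:product}, restriction of sections therefore defines a surjection $\rho\colon\widetilde{\cZ}\to\cZ$.
We give $\cZ$ the quotient topology.

\begin{lemma}\label{lem:space}
The space $\cZ$ is compact Hausdorff.
Over a stratum on which $(p(\nu),q(\nu))=(p,q)$, it is homeomorphic to $\cM_{pq}$.
Over a neighborhood of $\partial N$, it is $f_1^*P$.
\end{lemma}

\begin{proof}
For the first assertion, it suffices to show that the equivalence relation defined by $\rho$ is closed.
Suppose that $z_m\to z$ and $z_m'\to z'$ in $\widetilde{\cZ}$, with $\rho(z_m)=\rho(z_m')$.
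Let $\nu_m\to\nu$ be their images in $N$.
For large $m$ we have $p(\nu_m)\leq p(\nu)$ and $q(\nu_m)\geq q(\nu)$.
So $z_m$ and $z'_m$ have the same restriction in $\cM_{p(\nu)q(\nu)}$.
This restriction is continuous near $\nu$, and hence $\rho(z)=\rho(z')$.

Over a stratum, $\cM_{pq}\to\cZ$ is a continuous bijection between spaces proper over that stratum, so it is a homeomorphism.
The same argument applies near $\partial N$, where $p(\nu)=q(\nu)=1$.
\end{proof}

\subsection{The fundamental class}
We use rational Borel--Moore homology, that is, the dual of sheaf cohomology with compact supports \cite[Chapter V]{Bredon}.
Put $D=\dim N+2n$, and let $\partial\cZ=f_1^*P|_{\partial N}$.

\begin{lemma}\label{lem:fundamental}
The fundamental class of $\partial\cZ$ maps to zero in $H^{\BM}_{D-1}(\cZ)$.
\end{lemma}

\begin{proof}
Let $\cZ^0$ and $\cZ^1$ be the parts of $\cZ$ over the open strata and over the walls.
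They are manifolds of dimensions $D$ and $D-1$.
The rest of $\cZ\setminus\partial\cZ$ is closed and is stratified by finitely many manifolds of dimension at most $D-2$.
Thus
\begin{equation}\label{eqn:kernel}
H^{\BM}_D(\cZ\setminus\partial\cZ)=\ker\bigl(\partial\colon H_D^{\BM}(\cZ^0)\to H^{\BM}_{D-1}(\cZ^1)\bigr).
\end{equation}
Let $[\cZ]\in H_D^{\BM}(\cZ^0)$ be the class that equals $d_{pq}[\cM_{pq}]$ over each open stratum with $(p(\nu),q(\nu))=(p,q)$.
We claim that $\partial[\cZ]=0$.
This is a local question along a wall $\{t_i=0\}$.
Let $(p,q)$ be the value of $(p(\nu),q(\nu))$ on the wall, so that $i\neq p,q$.
There are three cases.

Suppose that $p<i<q$.
Then $\cZ$ equals $\cM_{pq}$ on both sides of the wall.
It is an oriented manifold there by Proposition \ref{prop:moduli}~(3), and $d_{pq}$ is locally constant.
So there is no boundary.

Suppose that $i>q$.
Then $\cZ$ equals $\cM_{pq}$ where $t_i\leq0$, and $\cM_{pi}$ where $t_i>0$.
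Both spaces extend smoothly across the wall and are transverse to it.
Let $W_{pq}$ and $W_{pi}$ be their restrictions to the wall, which we orient as the boundary of $\{t_i\leq0\}$.
Then $\cZ^1=W_{pq}$ locally.
By naturality of $\partial$ under the proper map $\rho$,
\[
\partial[\cZ]=d_{pq}[W_{pq}]-d_{pi}\,\rho_*[W_{pi}].
\]
By \eqref{eqn:product}, the map $\rho\colon W_{pi}\to W_{pq}$ is a transverse base change of $\ev_q\colon\cM_{qi}\to E_q$.
So it has degree $d_{qi}$ over every component of $W_{pq}$.
By \eqref{eqn:degrees} we have $d_{pi}d_{qi}=d_{pq}d_{qi}^2=d_{pq}$, and the two terms cancel.

The case $i<p$ is symmetric, with the first sphere forgotten instead of the last.

By \eqref{eqn:kernel}, $[\cZ]$ is a class in $H_D^{\BM}(\cZ\setminus\partial\cZ)$.
Near $\partial\cZ$ it is the fundamental class of the manifold with boundary $f_1^*P$.
Hence the connecting homomorphism of the pair $(\cZ,\partial\cZ)$ sends it to $[\partial\cZ]$, and the lemma follows by exactness.
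\end{proof}

\subsection{Extension of line bundles}
Each component of each section in the spaces $\cM_{pq}$ is a sphere mapping to $P$.
Let $G\subset H_2(P;\Z)$ be the subgroup generated by the classes of these spheres.

\begin{lemma}\label{lem:line}
Let $L\to P$ be a complex line bundle such that $c_1(L)$ vanishes on $G$.
Then the pullback of $L$ to $\partial\cZ$ extends to a line bundle on $\cZ$.
\end{lemma}

\begin{proof}
Give $L$ a Hermitian metric and a unitary connection.
The open sets $\cZ_i=\{t_i>0\}$ cover $\cZ$.
On $\cZ_i$, evaluation at the node or end point with index $i$ is a continuous map to $P$.
Let $\cL_i$ be the pullback of $L$ by this map.

Let $i<j$ and $z=(\nu,u)\in\cZ_i\cap\cZ_j$.
Each $y\in Y_\nu$ determines a meridian of $C_{ij}(\nu)$ from one end point to the other.
Parallel transport along its image in $P$ gives a continuous map
\[
T_{ij}(z)\colon Y_\nu\to\operatorname{Isom}\bigl((\cL_i)_z,(\cL_j)_z\bigr)
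\]
to a $U(1)$-torsor.
Up to sign, its winding number is the degree of $u^*L$ on $C_{ij}(\nu)$, which is zero.
So $T_{ij}(z)$ has a well-defined mean $g_{ij}(z)$: lift the map to the universal cover of the torsor, average for the invariant probability measure on $Y_\nu$, and project back.

For $i<j<k$ we have $T_{ik}=T_{jk}T_{ij}$ pointwise on $Y_\nu$, and hence $g_{ik}=g_{jk}g_{ij}$.
The maps $g_{ij}$ are also continuous.
Indeed, a convergent sequence in $\cM_{ij}$ converges smoothly away from the degenerating necks.
No energy is lost in these necks, so the derivative decays exponentially towards their middle \cite[Section 4.7]{MS}.
The parts of the meridians far inside a neck thus have uniformly small length, and $T_{ij}$ converges uniformly.

The $g_{ij}$ glue the $\cL_i$ to a line bundle on $\cZ$, which restricts to $\cL_1$ on $\partial\cZ$.
\end{proof}

\subsection{Conclusion}
Let $G^\perp\subset H^2(P;\R)$ be the annihilator of $G$.
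It is defined by integral linear equations, so it is spanned by first Chern classes of line bundles as in Lemma \ref{lem:line}.
Hence the pullback to $\partial\cZ$ of any class in $G^\perp$ extends to $H^2(\cZ;\R)$.

By \eqref{eqn:zero}, both $\xi$ and $\zeta$ lie in $G^\perp$.
So the pullback of $\xi^k\zeta^l$ extends to $\cZ$, and Lemma \ref{lem:fundamental} gives
\[
\langle\mu_{k,l}(P),(f_1)_*[\partial N]\rangle=\int_{\partial\cZ}\xi^k\zeta^l=0 .
\]
This proves Lemma \ref{lem:boundary}, and with it Theorem \ref{thm:main}. \qed

\begin{remark}\label{rmk:monotone}
The proportionality of $c_1(F)$ and $[\sigma]$ is used only to ensure that the area of a section determines its Chern number.
Without it, a section of area zero could break into two sections of area zero with Chern numbers $c>0$ and $-c$.
Forgetting the second would then land in a moduli space of too large a dimension, and the cancellation in Lemma \ref{lem:fundamental} would not apply.
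\end{remark}

\end{document}
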